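\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\bp}{\bar{\pi}}
\newcommand{\dv}{\operatorname{div}_{\bar{\pi}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Irreversible Langevin samplers with a typical drift: diffusion on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
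A Langevin sampler can be accelerated by adding a drift $\delta C$ that preserves the target distribution. We determine what remains of the sampler as $\delta\to\infty$, for a typical drift $C$, on any compact manifold and in any smoothness class. Typical means both Baire generic and almost sure for every nondegenerate Gaussian law. No assumption is made on the dynamics of $C$. Whatever the dimension, the slow motion is a one-dimensional diffusion on a compact real tree. The tree is built from the ergodic components of the flow that are hypersurfaces enclosing a region, and its length is the volume that they fill. This gives explicit limits for the asymptotic variance, the large deviations rate function and the spectral gap. In particular, the variance of every observable tends to zero exactly when these hypersurfaces fill zero volume. The semigroup converges in norm to that of the tree, with one exception, in which the flow is ergodic and factors onto a linear flow on a torus.
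\end{abstract}

\maketitle

\textbf{AMS}: 60J60, 60F10, 65C05, 37C20, 37A25, 31C25

\section{Introduction}

Let $\bp(dx)=Z^{-1}e^{-2U(x)}dx$ be a Gibbs measure on a compact manifold $E$ of dimension $d$. The Monte Carlo method estimates $\bar f=\int f\,d\bp$ by the time average of $f$ along a Markov process that leaves $\bp$ invariant. A large supply of such processes is given by
\begin{equation}\label{Eq:SDE}
dX_t=\left[-\nabla U(X_t)+\delta C(X_t)\right]dt+dW_t,\qquad \operatorname{div}(Ce^{-2U})=0 .
\end{equation}
The reversible choice $\delta=0$ is the worst one for each of the three usual criteria. This was shown for the spectral gap by Hwang, Hwang-Ma and Sheu \cite{HHS}, and for the Donsker--Varadhan rate function and the asymptotic variance by Rey-Bellet and Spiliopoulos \cite{RS1}. The last two criteria improve monotonically with $|\delta|$ \cite{RS1,RS2}. Thus the limit $\delta\to\infty$ tells us how much a given drift can achieve, and what prevents it from achieving more.

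Two kinds of results on this limit are available. Those of the first kind hold for every drift and are abstract. They express the limit through the space
\[
\N=\{u\in H^1(E;\R):\ C\cdot\nabla u=0\}
\]
of Sobolev first integrals, or through the Sobolev eigenfunctions of the flow of $C$. This has been done for principal eigenvalues \cite{BHN}, relaxation times \cite{CKRZ,SW}, the spectral gap \cite{FHPS} and the variance \cite{HNW,DLP}. Franke and Sheu \cite{FS} construct a limit process on an abstract quotient space. These results leave open what $\N$, or the quotient, looks like.

Results of the second kind identify the limit as a diffusion on a graph, but they require a detailed knowledge of the flow. They cover flows on surfaces, by work of Freidlin and Wentzell \cite{FW} and of Dolgopyat and Koralov \cite{DK1,DK2}. For $d\ge3$ the graph limit is obtained in \cite{FWe,RS2} for drifts that conserve $U$, under the assumption that the motion on the level sets is uniquely ergodic or is made so by an additional noise. In \cite{RS2} it is asked how the abstract description relates to diffusions on graphs.

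The difficulty for $d\geq 3$ is that a general volume-preserving flow is neither integrable nor ergodic. Cantor families of invariant tori can be interlaced with chaotic regions and islands at all scales. KAM theory shows that the tori cannot be removed by small smooth perturbations \cite{BHS,Xia,Yoccoz}, and no general description of the ergodic decomposition is known. Physicists often model transport in such systems by a tree \cite{MO}, and regard invariant surfaces as the barriers to it; see \cite{DGG} for rigorous results on heat conduction in integrable and nearly integrable magnetic fields.

In this paper we show that for a typical drift the limit can be identified without knowing the dynamics. Call an ergodic component a \emph{barrier} if it is a hypersurface that encloses an invariant region (Definition \ref{D:barrier}). Our first result, Theorem \ref{T:tree}, says that the barriers are arranged in a tree $T$ and that $\N$ is exactly a weighted Sobolev space on $T$. So there is at most one slow variable near any point, however large $d$ is. Ergodic components of any other kind, whether of full dimension or of higher codimension, contribute no length to the tree. Our second result, Theorem \ref{T:eigen}, classifies the Sobolev eigenfunctions. Our third result, Theorem \ref{T:limit}, gives the limits of the semigroup and of all three criteria. For the variance it reads
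\[
\lim_{\delta\to\infty}\sigma^2_{f,\delta C}=4\int_T\Big(\int_{A_s}(f-\bar f)\,d\bp\Big)^2\frac{ds}{a(s)},
\]
where $A_s$ is the region enclosed by the barrier $s$ and $a(s)$ is its conductivity. For random drifts that conserve $U$, Theorem \ref{T:energy} shows that there is at most one slow variable besides $U$. It also replaces unique ergodicity by a much weaker condition.

The proof starts from a selection rule for Sobolev eigenfunctions, which holds at all but countably many points of every line of drifts. It is related in spirit to Poincar\'e's argument against first integrals \cite{Poincare} and to the non-crossing rule of von Neumann and Wigner \cite{vNW}. The rule implies that the gradient of a first integral is still a gradient after it is restricted to a single ergodic component. The theory of functions of bounded variation then produces the hypersurfaces and the tree.

Section \ref{S:main} states the results. Section \ref{S:regular} proves the selection rule and classifies the eigenfunctions. The tree is constructed in Section \ref{S:tree}, and the limit $\delta\to\infty$ is taken in Section \ref{S:limit}. Section \ref{S:examples} gives examples.

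\section{Main results}\label{S:main}

We work under the following hypothesis.

\medskip
\noindent\textbf{(H)} $E$ is a compact connected smooth Riemannian manifold without boundary, of dimension $d\ge2$, and $U$ is smooth.
\medskip

Write $\dv W=e^{2U}\operatorname{div}(e^{-2U}W)$. For $r\in\{1,2,\dots,\infty\}$ let $\X^r$ be the space of $\mathcal C^r$ vector fields with $\dv C=0$. The generator of \eqref{Eq:SDE}, the scalar product and the Dirichlet form are
\[
\Ls_\delta=\tfrac12\dv\nabla+\delta C\cdot\nabla,\qquad \langle u,v\rangle=\int u\bar v\,d\bp,\qquad \En(u,v)=\tfrac12\int\nabla u\cdot\nabla\bar v\,d\bp,
\]
and $\En(u)=\En(u,u)$.

\begin{definition}\label{D:typical}
A \emph{random drift} is a series $C=C_0+\sum_j\xi_jV_j$ that converges almost surely in $\X^r$, where
\begin{itemize}
\item the $\xi_j$ are independent real random variables without atoms;
\item $C_0,V_j\in\X^r$, and every field in $\X^\infty$ is a uniform limit of linear combinations of the $V_j$.
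\end{itemize}
A property holds for a \emph{typical} drift if it holds on a residual subset of $\X^r$ and also almost surely for every random drift.
\end{definition}

Every Gaussian measure with full support in $\X^r$ is the law of a random drift. Since $C_0$ is arbitrary, typical properties are also prevalent in the sense of \cite{HSY}.

Let $\theta_t$ be the flow of $C$. Sets and functions are called invariant if each $\theta_t$ preserves them up to $\bp$-null sets. Let $\bp=\int\pi_x\,\bp(dx)$ be the ergodic decomposition, so that $\pi_x$ is the distribution of the orbit of $x$. For a set $A$ of finite perimeter, let $P_A$ be the measure $Z^{-1}e^{-2U}\mathcal H^{d-1}$ restricted to the reduced boundary $\partial^*A$, which is a rectifiable hypersurface \cite{AFP}.

\begin{definition}\label{D:barrier}
An ergodic probability measure $\nu$ of the flow is a \emph{barrier} if there is an invariant set $A$ of finite perimeter, with $0<\bp(A)<1$, such that $P_A=w\nu$ for a positive function $w\in L^2(\nu)$. We then say that $\nu$ \emph{encloses} $A$ with \emph{conductivity} $\int w^2d\nu$. We set
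\[
B=\{x\in E:\ \pi_x\text{ is a barrier}\}.
\]
\end{definition}

The basic example is a KAM torus of codimension one that separates $E$.

A real tree is a metric space in which any two points $s,t$ are joined by a unique arc $[s,t]$, and this arc is isometric to an interval. We write $ds$ for its length measure. The tree may be a single point.

\begin{theorem}\label{T:tree}
Assume \textbf{(H)} and let $1\le r\le\infty$. For a typical $C\in\X^r$ there are a compact real tree $T$ with root $o$, an invariant Borel map $\Phi:E\to T$ and a Borel function $a:T\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ maps the restriction of $\bp$ to $B$ onto the length measure. In particular $T$ has total length $\bp(B)$. For almost every $x\in B$, with $s=\Phi(x)$, the barrier $\pi_x$ encloses
\[
A_s=\{p\in E:\ s\in[o,\Phi(p)]\}
\]
with conductivity $a(s)$.
\item[(ii)] $\N$ consists exactly of the functions $g\circ\Phi$, where
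\[
g(t)=g(o)+\int_{[o,t]}g'(s)\,ds\quad\text{and}\quad \En_T(g):=\frac12\int_Ta(s)g'(s)^2ds<\infty .
\]
The first integral converges absolutely at $t=\Phi(p)$ for almost every $p$, and $\En(g\circ\Phi)=\En_T(g)$.
\item[(iii)] $\En_T$ is a regular, strongly local Dirichlet form on $L^2(T,m)$, where $m=\bp\circ\Phi^{-1}$.
\end{enumerate}
\end{theorem}

By (iii) and \cite{FOT}, the form $\En_T$ defines a reversible diffusion on $T$; see \cite{AEW} for such processes. We denote its semigroup by $P^T_t$. An ergodic component of positive volume is mapped to an atom of $m$, where the diffusion spends a positive fraction of its time.

An eigenfunction with frequency $\lambda\in\R$ is a function $\varphi\in L^2(\bp)$ with $\varphi\circ\theta_t=e^{i\lambda t}\varphi$ for all $t$. Let $b_1(E)$ be the first Betti number and let $\mathbb T=\R/2\pi\mathbb Z$.

\begin{theorem}\label{T:eigen}
For a typical $C\in\X^r$ exactly one of the following holds.
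\begin{enumerate}
\item[(a)] \emph{Tree case.} No nonzero eigenfunction with nonzero frequency belongs to $H^1$.
\item[(b)] \emph{Torus case.} The flow is ergodic, so $T$ is a point. There are an integer $1\le k\le b_1(E)$, a map $\Theta\in H^1(E;\mathbb T^k)$ and a rationally independent vector $\alpha\in\R^k$ with $\Theta\circ\theta_t=\Theta+t\alpha$. The eigenfunctions in $H^1$ are the multiples of $e^{in\cdot\Theta}$, $n\in\mathbb Z^k$.
\end{enumerate}
\end{theorem}

We turn to the sampler. Let $\sigma^2_{f,\delta C}=2\langle(-\Ls_\delta)^{-1}(f-\bar f),f-\bar f\rangle$ be the asymptotic variance. Let
\begin{equation}\label{Eq:DV}
I_{\delta C}(\mu)=\sup_{v\in\mathcal C^2(E)}\Big\{-\int\big(\Ls_\delta v+\tfrac12|\nabla v|^2\big)d\mu\Big\}
\end{equation}
be the rate function of the empirical measure \cite{DV}, and $\tilde I_{f,\delta C}(\ell)=\inf\{I_{\delta C}(\mu):\int f\,d\mu=\ell\}$ that of the time average of $f$. The spectral gap $\gamma(\delta)$ is the smallest real part of a nonzero eigenvalue of $-\Ls_\delta$. Finally, put $\bar P_tf=(P^T_t\hat f)\circ\Phi$, where $\hat f\circ\Phi$ is the conditional expectation of $f$ given $\Phi$.

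\begin{theorem}\label{T:limit}
For a typical $C\in\X^r$ the following hold as $\delta\to\infty$.
\begin{enumerate}
\item[(i)] For every real $f\in L^2(\bp)$,
\begin{equation}\label{Eq:variance}
\sigma^2_{f,\delta C}\longrightarrow4\int_T\Big(\int_{A_s}(f-\bar f)\,d\bp\Big)^2\frac{ds}{a(s)} .
\end{equation}
\item[(ii)] $I_{\delta C}(\mu)\to I_\infty(\mu)$ for every probability measure $\mu$. Here $I_\infty(\mu)=\En_T(g)$ if $\mu=(g\circ\Phi)^2\bp$ with $g\ge0$ in the domain of $\En_T$, and $I_\infty(\mu)=\infty$ otherwise. For continuous $f$ and every $\ell$,
\[
\tilde I_{f,\delta C}(\ell)\longrightarrow\inf\Big\{I_\infty(\mu):\int f\,d\mu=\ell\Big\}.
\]
\item[(iii)] In the tree case, $e^{t\Ls_\delta}\to\bar P_t$ in operator norm on $L^2(\bp)$, uniformly in $t\ge t_0$ for each $t_0>0$. Moreover $\gamma(\delta)$ tends to the spectral gap of $P^T_t$, which is $\infty$ if $T$ is a point. In the torus case,
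\[
\gamma(\delta)\longrightarrow\min_{n\in\mathbb Z^k\setminus\{0\}}\frac12\int|\nabla(n\cdot\Theta)|^2d\bp .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:criterion}
For a typical drift, $\sigma^2_{f,\delta C}\to0$ for every $f$ if and only if $\bp(B)=0$. When $b_1(E)=0$, this is also equivalent to $\gamma(\delta)\to\infty$.
\end{corollary}

\begin{remark}
The variance that survives is located on the barriers. Let $-\Ls_0v=f-\bar f$ with $f$ smooth, so that $\sigma^2_{f,0}=\int_E|\nabla v|^2d\bp$. By the divergence theorem, the inner integral in \eqref{Eq:variance} is at most $\frac12\int|\nabla v|\,dP_{A_s}$ in absolute value. The Cauchy--Schwarz inequality then gives $\lim_\delta\sigma^2_{f,\delta C}\le\int_B|\nabla v|^2d\bp$.
\end{remark}

\begin{remark}
In \cite{RS1} a rotation of the circle is used to show that the variance can tend to zero while the spectral gap stays bounded. By Theorems \ref{T:eigen} and \ref{T:limit}, a rotation factor is typically the only way in which this can happen for all observables.
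\end{remark}

The drifts constructed in \cite{RS1,RS2} belong to the smaller space $\X^r_U=\{C\in\X^r:C\cdot\nabla U=0\}$. Random drifts in $\X^r_U$ are defined as before, with $\X_U$ in place of $\X$. Let $B_U$ be the set of $x$ such that $\pi_x$ is a barrier within the connected component of the level set of $U$ through $x$.

\begin{theorem}\label{T:energy}
Let $d\ge3$, let $U$ be a Morse function and let $C$ be a random drift in $\X^r_U$. Almost surely, $dU\wedge du\wedge dv=0$ for all $u,v\in\N$. Almost surely on the event that $B_U$ is null, $\N$ consists of the $H^1$ functions that are constant on each component of almost every level set of $U$.
\end{theorem}

This last space is the Sobolev space of the Reeb graph of $U$. The formulas of Section \ref{S:limit}, which express the limiting variance and rate function through $\N$, then reduce to those of the graph.

\section{Regular drifts}\label{S:regular}

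\subsection{A selection rule}

The generator of the unitary group $v\mapsto v\circ\theta_t$ equals $C\cdot\nabla$ on $H^1$. This space is preserved by the group, so it is a core. Hence $\varphi\in L^2$ is an eigenfunction with frequency $\lambda$ if and only if
\begin{equation}\label{Eq:weak}
\langle C\cdot\nabla v,\varphi\rangle=i\lambda\langle v,\varphi\rangle\qquad\text{for all }v\in H^1 .
\end{equation}
In particular, $\N$ is the space of real invariant functions in $H^1$.

\begin{definition}
For $V\in\X^r$, let $\mathcal Z_V$ be the set of $C\in\X^r$ that have eigenfunctions $\psi\in H^1$ and $\varphi\in L^2$, with the same frequency, such that
\begin{equation}\label{Eq:bad}
\langle\psi,\varphi\rangle=0,\qquad\langle V\cdot\nabla\psi,\varphi\rangle=1 .
\end{equation}
A drift is \emph{regular} if it belongs to no $\mathcal Z_V$ with $V\in\X^\infty$.
\end{definition}

We will prove Theorems \ref{T:tree}, \ref{T:eigen} and \ref{T:limit} for every regular drift.

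\begin{lemma}\label{L:line}
For all $C,V\in\X^r$, the set of $\varepsilon\in\R$ with $C+\varepsilon V\in\mathcal Z_V$ is countable.
\end{lemma}

\begin{proof}
Suppose not, and choose $\lambda_\varepsilon,\psi_\varepsilon,\varphi_\varepsilon$ as in \eqref{Eq:bad} for each such $\varepsilon$. Since $H^1$ is separable, there are an $\varepsilon$ and a sequence $\varepsilon_n\neq\varepsilon$ such that $\psi_n:=\psi_{\varepsilon_n}\to\psi_\varepsilon$ in $H^1$.

Let $\chi$ be any eigenfunction of $C+\varepsilon V$ with frequency $\lambda_\varepsilon$. Pair the equation $(C+\varepsilon_nV)\cdot\nabla\psi_n=i\lambda_{\varepsilon_n}\psi_n$ with $\chi$ and use \eqref{Eq:weak}. This gives
\[
\langle V\cdot\nabla\psi_n,\chi\rangle=c_n\langle\psi_n,\chi\rangle,\qquad c_n=i\,\frac{\lambda_{\varepsilon_n}-\lambda_\varepsilon}{\varepsilon_n-\varepsilon}.
\]
Taking $\chi=\psi_\varepsilon\ne0$ shows that $c_n$ converges. Taking $\chi=\varphi_\varepsilon$, the left side tends to $1$ and the right side to $0$. This is a contradiction.
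\end{proof}

\begin{proposition}\label{P:typical}
A typical drift is regular, and the irregular drifts form an analytic subset of $\X^r$.
\end{proposition}

\begin{proof}
By \eqref{Eq:weak}, $\mathcal Z_V$ is the projection of a closed subset of the Polish space $\X^r\times\R\times H^1\times L^2$. So it is analytic. In particular it is universally measurable and has the Baire property \cite{Kechris}.

The expression $\langle V\cdot\nabla\psi,\varphi\rangle$ is linear in $V$ and continuous for the uniform norm. Therefore, if $(V_j)$ is as in Definition \ref{D:typical}, every irregular drift lies in $\bigcup_j\mathcal Z_{V_j}$. For a dense sequence $(V_j)$ in $\X^\infty$ this union is exactly the set of irregular drifts.

For a random drift, condition on all the coefficients except $\xi_j$. Lemma \ref{L:line} shows that $\mathcal Z_{V_j}$ has probability zero. Similarly, write $\X^r$ as the direct sum of $\R V_j$ and a closed complement. Lemma \ref{L:line} and the Kuratowski--Ulam theorem show that $\mathcal Z_{V_j}$ is meagre.
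\end{proof}

\subsection{First integrals}

For $\chi\in BV(E)$, let $D\chi$ be the vector measure defined by
\[
\int\chi\,\dv W\,d\bp=-\int W\cdot D\chi\qquad\text{for all smooth vector fields }W .
\]
Thus $D\chi=\nabla\chi\,\bp$ for $\chi\in H^1$, and $|D\one_A|=P_A$. We use the following form of de Rham's theorem.

\begin{lemma}\label{L:deRham}
If a finite vector measure $\zeta$ satisfies $\int V\cdot d\zeta=0$ for all $V\in\X^\infty$, then $\zeta=D\chi$ for a unique $\chi\in BV(E)$ of mean zero. If $\zeta$ has a density in $L^2$, then $\chi\in H^1$.
\end{lemma}

\begin{proof}
Write a smooth field as $W=V+\nabla v$, where $\dv\nabla v=\dv W$ and $V\in\X^\infty$. Then $\int W\cdot d\zeta=\int\nabla v\cdot d\zeta$ is a continuous linear function of $\dv W\in\mathcal C^\infty(E)$. So $\zeta=D\chi$ for a distribution $\chi$. A distribution whose gradient is a measure is in $BV$, and one whose gradient is in $L^2$ is in $H^1$.
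\end{proof}

\begin{proposition}\label{P:rank}
Let $C$ be regular. For $u\in\N$, invariant $\varphi\in L^2$ and $V\in\X^\infty$,
\begin{equation}\label{Eq:rule}
\int\varphi\,V\cdot\nabla u\,d\bp=0 .
\end{equation}
Moreover, there is an $h\in\N$ such that
\begin{equation}\label{Eq:module}
\{\nabla u:u\in\N\}=\{\varphi\nabla h:\ \varphi\text{ real and invariant},\ \varphi\nabla h\in L^2\}.
\end{equation}
\end{proposition}

\begin{proof}
If $\int\varphi\,d\bp\neq0$, we can add a constant to $u$ to make it orthogonal to $\bar\varphi$, and \eqref{Eq:rule} follows from regularity. Any invariant $\varphi$ is a difference of two invariant functions with nonzero mean.

By Lemma \ref{L:deRham}, if $\varphi$ is real, bounded and invariant, then $\varphi\nabla u$ is the gradient of an $H^1$ function. This function lies in $\N$. Gradients of elements of $\N$ form a closed subspace of $L^2$, so by truncation the same holds whenever $\varphi\nabla u\in L^2$.

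Take $\varphi=v\in\N$ bounded. Then $v\,du$ is exact, and so $dv\wedge du=0$ almost everywhere. By truncation this holds for all $u,v\in\N$.

For $u\in\N$ we have $\theta_t^*du=du$, so the set $\{\nabla u\ne0\}$ is invariant. Let $(u_n)$ be dense in $\N$, and let $S_n$ be the set where $\nabla u_n\ne0$ and $\nabla u_j=0$ for all $j<n$. For small enough $c_n>0$, the field $\sum_nc_n\one_{S_n}\nabla u_n$ is the gradient of some $h\in\N$. For any $u\in\N$, the form $du$ vanishes where $dh$ does and is parallel to $dh$ elsewhere. So $du=\varphi\,dh$, with $\varphi=0$ where $dh=0$. The function $\varphi$ is invariant because both forms are.
\end{proof}

\subsection{Proof of Theorem \ref{T:eigen}}

Let $C$ be regular and let $\psi\in H^1$ be a nonzero eigenfunction with frequency $\lambda\ne0$. Dividing by $\max(1,|\psi|)$, we may assume that $\psi$ is bounded.

Let $F$ be real, bounded and invariant, and choose $c$ so that $\int(F-c)|\psi|^2d\bp=0$. Then $(F-c)\psi$ is an eigenfunction with frequency $\lambda$ that is orthogonal to $\psi$. Regularity and Lemma \ref{L:deRham} give $v\in H^1$ with
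\[
\nabla v=(F-c)\operatorname{Im}(\bar\psi\nabla\psi),\qquad\text{and hence}\qquad C\cdot\nabla v=\lambda(F-c)|\psi|^2 .
\]
The last function is invariant, while \eqref{Eq:weak} says that $C\cdot\nabla v$ is orthogonal to all invariant functions. So it vanishes, and $F$ is constant on $\{\psi\ne0\}$.

Taking $F=|\psi|$ shows that the $H^1$ function $|\psi|$ takes at most two values. Since $E$ is connected, $|\psi|$ is constant. Thus every $F$ is constant, and the flow is ergodic.

By ergodicity, eigenfunctions have constant modulus and eigenspaces are one-dimensional. Products of bounded $H^1$ functions are in $H^1$, so the frequencies of nonzero $H^1$ eigenfunctions form a group $\Lambda$. If $\psi$ is such an eigenfunction, with $|\psi|=1$ and frequency $\lambda$, then $\omega_\lambda=-i\bar\psi\,d\psi$ is a real one-form in $L^2$. It is closed, because $d\bar\psi\wedge d\psi=\omega_\lambda\wedge\omega_\lambda=0$. Locally $\omega_\lambda=d\vartheta$ and $\psi=e^{i\vartheta}$, so its class lies in $2\pi H^1(E;\mathbb Z)$.

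The map $\lambda\mapsto[\omega_\lambda]$ is additive. It is injective, since $\omega_\lambda=dv$ implies $\lambda=\int C\cdot\nabla v\,d\bp=0$. Hence $\Lambda\cong\mathbb Z^k$ with $1\le k\le b_1(E)$. Take a basis $\alpha_1,\dots,\alpha_k$ of $\Lambda$, and let $e^{i\Theta_j}$ be the corresponding eigenfunctions. \qed

\section{The barriers and the tree}\label{S:tree}

In this section $C$ is regular and $h$ is given by Proposition \ref{P:rank}. We fix a Borel version of $\nabla h$ and put $B_h=\{\nabla h\ne0\}$. Let $\mathfrak M$ be the space of measurable sets modulo null sets. It is a Polish space for the metric $\bp(A\triangle A')$.

For $A\in\mathfrak M$, let $A^1$ and $A^0$ be the sets of points where $A$ has density one and zero, respectively. If $A$ has finite perimeter, then it has density $\frac12$ at each point of $\partial^*A$, and $\mathcal H^{d-1}$-almost every point lies in $A^1\cup A^0\cup\partial^*A$ \cite[Theorems 3.59 and 3.61]{AFP}.

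\subsection{Ergodic components as boundaries}

\begin{lemma}\label{L:boundary}
For almost every $x\in B_h$ there are an invariant set $A_x$ of finite perimeter, with $0<\bp(A_x)\le\frac12$, and a number $b(x)\neq0$ such that
\begin{equation}\label{Eq:boundary}
\nabla h\,\pi_x=b(x)\,D\one_{A_x}.
\end{equation}
Both are measurable functions of $\pi_x$. In particular $\pi_x$ is a barrier, and it encloses $A_x$ with conductivity $b(x)^{-2}\int|\nabla h|^2d\pi_x$.
\end{lemma}

\begin{proof}
For almost every $x\in B_h$, the measure $\pi_x$ is ergodic and carried by $B_h$, and $\nabla h\in L^2(\pi_x)$. Moreover, $\theta_t^*dh=dh$ holds $\pi_x$-almost everywhere for all rational $t$. Applying \eqref{Eq:rule} to a countable dense set of fields, we may also assume that $\int V\cdot\nabla h\,d\pi_x=0$ for all $V\in\X^\infty$. Lemma \ref{L:deRham} gives a nonconstant $\chi\in BV(E)$ of mean zero with $D\chi=\nabla h\,\pi_x$.

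Identify vectors and one-forms through the metric. If $\eta\in BV(E)$ and $D\eta=\beta\,\pi_x$ for a one-form $\beta$, then
\begin{equation}\label{Eq:pullback}
D(\eta\circ\theta_t)=(\theta_t^*\beta)\,\pi_x .
\end{equation}
Indeed, the identity $\int W\cdot D(\eta\circ\theta_t)=\int(\theta_t)_*W\cdot D\eta$ holds for smooth $\eta$ and continuous $W$. It extends to $\eta\in BV$ by weak approximation, and \eqref{Eq:pullback} follows from the invariance of $\pi_x$. Consequently $\chi\circ\theta_t=\chi$ for rational $t$, and by continuity for all $t$.

Now let $G(y)=\sqrt{1+y^2}$. By the chain rule \cite[Theorem 3.96]{AFP}, $D(G\circ\chi)=q\,\nabla h\,\pi_x$ for a bounded scalar function $q$. Since $G\circ\chi$ is invariant, \eqref{Eq:pullback} gives $q\circ\theta_t=q$ in $L^2(\pi_x)$, first for rational $t$ and then for all $t$. By ergodicity $q$ is constant. Hence $G\circ\chi-q\chi$ is constant. As $G$ is strictly convex, $\chi$ takes exactly two values.

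Let $A_x$ be the one of $\{\chi>0\}$ and $\{\chi<0\}$ that has smaller measure, choosing the first in case of a tie. Then $\chi=b(x)(\one_{A_x}-\bp(A_x))$, which gives \eqref{Eq:boundary}. Each integral $\int\chi\,\dv W\,d\bp$ is a measurable function of $\pi_x$. So the same is true of $\chi\in L^1$, of $A_x$ and of $b(x)$.
\end{proof}

\begin{lemma}\label{L:B}
$B=B_h$ up to a null set.
\end{lemma}

\begin{proof}
One inclusion is Lemma \ref{L:boundary}. For the other, note that if $\nu$ encloses $A$, then for some integer $M$
\begin{equation}\label{Eq:flux}
\Big|\int_A\dv W\,d\bp\Big|\le M\|W\|_{L^2(\nu)}\qquad\text{for all smooth }W .
\end{equation}
The pairs $(\nu,A)$ that satisfy \eqref{Eq:flux}, with $A$ invariant and $0<\bp(A)<1$, form a Borel set. Suppose that $B\setminus B_h$ is not null. The Jankov--von Neumann selection theorem \cite{Kechris} then gives an $M$, an invariant set $S_0\subset E\setminus B_h$ of positive measure, and a measurable choice of such pairs $(\pi_x,A'_x)$ for $x\in S_0$, where $A'_x$ depends only on $\pi_x$.

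For invariant $S\subset S_0$, the function $u=\int_S\one_{A'_x}\,\bp(dx)$ is bounded and invariant. By \eqref{Eq:flux},
\[
\Big|\int u\,\dv W\,d\bp\Big|\le M\Big(\int_S|W|^2d\bp\Big)^{1/2}.
\]
So $u\in\N$ and $\nabla u$ vanishes outside $S$. By \eqref{Eq:module} it also vanishes outside $B_h$, and therefore $u$ is constant. Thus the invariant function $x\mapsto\int_{A'_x}\dv W\,d\bp$ has integral zero over every such $S$, and it vanishes almost everywhere on $S_0$. Using a countable dense set of fields $W$, we find $D\one_{A'_x}=0$ for almost every $x\in S_0$. This contradicts $0<\bp(A'_x)<1$.
\end{proof}

\begin{lemma}\label{L:laminar}
For almost every $(x,y)\in B\times B$, the sets $A_x$ and $A_y$ are nested or disjoint.
\end{lemma}

\begin{proof}
The sets $A_x^1$ and $A_x^0$ are invariant, and their union has full measure. So for almost every $y$, the measure $\pi_y$ is carried by one of them, and the same is true of $P_{A_y}$. By Fubini's theorem, for almost every pair this also holds with $x$ and $y$ exchanged.

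Replacing either set by its complement if necessary, we obtain sets $A,A'$ such that $P_A$ is carried by $(A')^0$ and $P_{A'}$ is carried by $A^0$. The set $A\cap A'$ has finite perimeter. A point where it has density $\frac12$ lies neither in $A^0$, nor in $(A')^0$, nor in $A^1\cap(A')^1$. Hence, up to an $\mathcal H^{d-1}$-null set,
\[
\partial^*(A\cap A')\subset\big(\partial^*A\setminus(A')^0\big)\cup\big(\partial^*A'\setminus A^0\big).
\]
The right side is $\mathcal H^{d-1}$-null. So $A\cap A'$ has zero perimeter, and since $E$ is connected it is null.

Thus $A_x$ and $A_y$ are nested, or disjoint, or cover $E$. In the last case they are also disjoint, because each has measure at most $\frac12$.
\end{proof}

\subsection{First integrals as superpositions of cuts}

Let $\rho$ be the measure on $\mathfrak M$ obtained as the image of $\bp|_B$ under $x\mapsto A_x$.

The measure $\pi_x$ is equivalent to $P_{A_x}$, and equivalent ergodic measures are equal. So $A_x$ determines $\pi_x$. By the Lusin--Souslin theorem \cite{Kechris}, the invariant functions on $B$ are therefore exactly the measurable functions of $A_x$. Moreover $\rho$ has no atoms. Indeed, an ergodic component of positive volume is absolutely continuous, whereas $\pi_x$ is carried by a hypersurface.

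Let $u\in\N$ and write $\nabla u=\varphi\nabla h$. Define functions $u'$ and $a$ on $\mathfrak M$, up to $\rho$-null sets, by
\[
u'(A_x)=\varphi(x)b(x),\qquad a(A_x)=b(x)^{-2}\int|\nabla h|^2d\pi_x .
\]
Disintegrating $\bp$ and using \eqref{Eq:boundary}, we obtain
\begin{equation}\label{Eq:energy}
Du=\int u'(A)\,D\one_A\,\rho(dA),\qquad \En(u)=\frac12\int a\,(u')^2d\rho,
\end{equation}
and also $\int|u'(A)|\,P_A(E)\,\rho(dA)=\int|\nabla u|\,d\bp<\infty$. The isoperimetric inequality gives $\bp(A)\le c\,P_A(E)$ when $\bp(A)\le\frac12$. Hence
\begin{equation}\label{Eq:cuts}
u=\text{const}+\int u'(A)\,\one_A\,\rho(dA),
\end{equation}
with absolute convergence in $L^1(\bp)$. By \eqref{Eq:module}, $u'$ ranges over all of $L^2(a\rho)$ as $u$ ranges over $\N$.

\subsection{Proof of Theorem \ref{T:tree}}

If $\bp(B)=0$, then $\N$ consists of the constants and we take $T=\{o\}$. Otherwise, let $\Sc$ be the support of $\rho$ with the empty set removed. Being nested or disjoint is a closed condition on pairs of sets. So, by Lemma \ref{L:laminar}, \emph{any} two elements of $\Sc$ are nested or disjoint.

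For $A\in\Sc$, the family $[A]=\{A'\in\Sc:A'\supset A\}$ is therefore a chain. Define
\[
\iota(A)=\one_{[A]}\in L^1(\rho),\qquad o=0\in L^1(\rho),
\]
and let $T$ be the closure of $\{o\}\cup\iota(\Sc)$ in $L^1(\rho)$.

\medskip
\noindent\emph{Step 1: $T$ is a compact real tree.}
The chain $[A]$ is closed in $\mathfrak M$, and $A'\mapsto\bp(A')$ maps it isometrically onto a compact subset of $\R$. On this set, $A'\mapsto\rho([A'])$ is the upper distribution function of a measure without atoms. Hence $\iota$ maps $[A]$ onto a segment from $o$ to $\iota(A)$ and carries $\rho|_{[A]}$ to arc length. All but countably many points of the segment have a single preimage in $[A]$.

For $A,A'\in\Sc$, the family $K=[A]\cap[A']$ is an upper part of both chains. If $A_1\in[A]\setminus K$ and $A_2\in[A']\setminus K$, then $[A_1]\cap[A_2]=K$, and so
\[
\|\iota(A_1)-\iota(A_2)\|_{L^1(\rho)}=\rho([A_1])+\rho([A_2])-2\rho(K).
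\]
Thus the two segments coincide up to distance $\rho(K)$ from $o$ and then branch. A finite union of such segments is a finite metric tree.

Let $\Sc_\varepsilon=\{A\in\Sc:\bp(A)\ge\varepsilon\}$. This family is closed, so each of its elements contains a minimal one. Distinct minimal elements are disjoint, so there are at most $1/\varepsilon$ of them. Hence $\Sc_\varepsilon$ is a finite union of chains $[A]$, and $T_\varepsilon=\{o\}\cup\iota(\Sc_\varepsilon)$ is a finite tree. Every point of $T$ is within distance $\rho(\Sc\setminus\Sc_\varepsilon)$ of $T_\varepsilon$, and this distance tends to zero with $\varepsilon$. So $T$ is compact. Being the completion of an increasing union of finite trees, it is a real tree, and its length measure is carried by that union.

Cover $\Sc$ by countably many chains. A point with two preimages under $\iota$ is either an exceptional point of one of the corresponding segments or the branch point of two of them. There are countably many such points, and their preimages are $\rho$-null. So $\iota$ is an isomorphism of measure spaces from $(\Sc,\rho)$ to $(T,ds)$. We use it to regard $a$ and $u'$ as functions on $T$.

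\medskip
\noindent\emph{Step 2: the map $\Phi$.}
For $p\in E$ let $\Sc_p=\{A\in\Sc:p\in A^1\}$, and put $\Phi(p)=\one_{\Sc_p}$. Two sets with density one at $p$ cannot be disjoint. So $\Sc_p$ is a chain, and it contains $[A]$ whenever it contains $A$. It is therefore empty or an increasing union of chains $[A_n]$. Hence $\Phi(p)\in T$, and $\iota$ maps $\Sc_p$ onto $[o,\Phi(p)]$, except possibly for the endpoint.

The relation $p\in A^1$ is Borel in $(p,A)$, so $\Phi$ is Borel. It is invariant because the diffeomorphisms $\theta_t$ preserve the density points of invariant sets. Formula \eqref{Eq:cuts} now reads
\[
u(p)=\text{const}+\int_{[o,\Phi(p)]}u'(s)\,ds\qquad\text{for almost every }p .
\]
Together with \eqref{Eq:energy}, this proves (ii). By Fubini's theorem we also have $A_{\iota(A)}=A$ in $\mathfrak M$ for $\rho$-almost every $A$.

To prove (i), it remains to show that $\Phi(x)=\iota(A_x)$ for almost every $x\in B$. The measure $\pi_x$ is carried by $\partial^*A_x$, and $A_y=A_x$ for $\pi_x$-almost every $y$. So for almost every $x\in B$, the set $A_x$ has density $\frac12$ at $x$.

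If $A\in\Sc_x$, then $A$ is neither contained in $A_x$ nor disjoint from it, so $A\in[A_x]$. Conversely, if $A\in[A_x]$, then $x\notin A^0$. For almost every pair $(x,A)$ this implies $x\in A^1$. Thus $\Sc_x=[A_x]$ up to a $\rho$-null set, as required.

\medskip
\noindent\emph{Step 3: the Dirichlet form.}
Through the isometry $g\mapsto g\circ\Phi$, the form $\En_T$ inherits from $(\En,\N)$ the properties of being closed, Markovian and strongly local. By (i) we have $m\ge ds$, so $m$ has full support.

The continuous functions in the domain form an algebra that contains the constants. This algebra separates points: take for $g'$ the indicator of a set of positive length, on which $a$ is bounded, inside $[o,t_1]\setminus[o,t_2]$ or $[o,t_2]\setminus[o,t_1]$. So it is uniformly dense in $\mathcal C(T)$. Finally, truncating $g'$ gives Lipschitz functions that converge to $g$ in energy. After adjusting constants they also converge in $L^2(m)$, by the Poincar\'e inequality on $E$. This proves (iii). \qed

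\subsection{Proof of Theorem \ref{T:energy}}

Up to a null set, $E$ is covered by countably many sets $\Sigma\times J$, on which $U(y,z)=z$. Here $J$ is an open interval of regular values and $\Sigma$ is a compact connected manifold of dimension $d-1\ge2$. By Moser's lemma \cite{Moser} with a parameter, we can choose the coordinates so that the conditional law of $\bp$ given $z$ is a fixed smooth probability measure on $\Sigma$.

On $\Sigma\times J$, a field $C\in\X^r_U$ is then a family $(C_z)$ of fields on $\Sigma$ that preserve this measure. Using a cutoff in $z$, every smooth measure-preserving field on a given level extends to an element of $\X^\infty_U$. Hence $C_z$ is a random drift on $\Sigma$ for each fixed $z$. By Proposition \ref{P:typical} and Fubini's theorem, almost surely $C_z$ is regular for almost every $z$.

If $u,v\in\N$, then $u(\cdot,z)$ and $v(\cdot,z)$ are $H^1$ first integrals of $C_z$ for almost every $z$. By Proposition \ref{P:rank} their differentials along $\Sigma$ are parallel, which means that $dU\wedge du\wedge dv=0$. If $B_U$ is null, Lemma \ref{L:B} shows that $u(\cdot,z)$ is constant for almost every $z$. Conversely, every $H^1$ function with this property lies in $\N$. \qed

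\section{The limit of strong irreversibility}\label{S:limit}

The compactness arguments in this section follow \cite{BHN,FHPS}, and the abstract limit of the variance is known from \cite{HNW,DLP}. We give the proofs because we need convergence that is uniform in the spectral parameter.

\subsection{Resolvents}

We work on the space $L^2_0$ of complex functions of mean zero. On it $\En(v)\ge\gamma_0\|v\|^2$, where $\gamma_0=\gamma(0)>0$. For $\tau\in\R$ let $R_\delta(\tau)=(i\tau-\Ls_\delta)^{-1}$.

Let $\N_\lambda$ be the space of eigenfunctions in $H^1\cap L^2_0$ with frequency $\lambda$. Define $Q_\lambda(\tau)f$ to be the unique $v\in\N_\lambda$ such that
\[
i\tau\langle v,\chi\rangle+\En(v,\chi)=\langle f,\chi\rangle\qquad\text{for all }\chi\in\N_\lambda .
\]
The operator $Q_\lambda(\tau)$ is compact, and its norm is at most $(\gamma_0^2+\tau^2)^{-1/2}$. By Theorem \ref{T:tree}, $Q_0$ is the resolvent of $\bar P_t$.

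\begin{lemma}\label{L:resolvent}
For every $\lambda$, $\|R_\delta(\tau+\delta\lambda)-Q_\lambda(\tau)\|\to0$ as $\delta\to\infty$, locally uniformly in $\tau$. In the tree case,
\[
\eta_\delta:=\sup_{\tau\in\R}\|R_\delta(\tau)-Q_0(\tau)\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\delta_n\to\infty$, let $\omega_n\in\R$, let $(f_n)$ be bounded in $L^2_0$ and put $v_n=R_{\delta_n}(\omega_n)f_n$. For all $\chi\in H^1$,
\begin{equation}\label{Eq:res1}
i\omega_n\langle v_n,\chi\rangle+\En(v_n,\chi)-\delta_n\langle C\cdot\nabla v_n,\chi\rangle=\langle f_n,\chi\rangle .
\end{equation}
Taking $\chi=v_n$ and real parts shows that $(v_n)$ is bounded in $H^1$. Along a subsequence, $f_n\to f$ weakly, and $v_n\to v$ weakly in $H^1$ and strongly in $L^2$.

If $\omega_n/\delta_n\to\lambda$, then dividing \eqref{Eq:res1} by $\delta_n$ shows that $v\in\N_\lambda$. Moreover, by \eqref{Eq:weak},
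\begin{equation}\label{Eq:res2}
i(\omega_n-\delta_n\lambda)\langle v_n,\chi\rangle+\En(v_n,\chi)=\langle f_n,\chi\rangle\qquad\text{for }\chi\in\N_\lambda .
\end{equation}
If $\omega_n=\tau_n+\delta_n\lambda$ with $\tau_n\to\tau$, it follows that $v=Q_\lambda(\tau)f=\lim_nQ_\lambda(\tau_n)f_n$. This proves the first claim.

For the second claim, it remains to show that $v=0$ when $|\omega_n|\to\infty$. Suppose that $v\neq0$. Then \eqref{Eq:res1} with $\chi=v$ shows that $\omega_n/\delta_n$ converges to some $\lambda$, and so $v\in\N_\lambda$. In the tree case this forces $\lambda=0$. But then \eqref{Eq:res2} with $\chi=v$ shows that $\omega_n$ is bounded, a contradiction.
\end{proof}

\subsection{Asymptotic variance}

Let $f_0=f-\bar f$. By Lemma \ref{L:resolvent},
\[
\lim_{\delta\to\infty}\sigma^2_{f,\delta C}=2\langle Q_0(0)f_0,f_0\rangle=2\max_{u\in\N}\big\{2\langle f_0,u\rangle-\En(u)\big\}.
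\]
Put $F(s)=\int_{A_s}f_0\,d\bp$. For $u=g\circ\Phi$ we have $\langle f_0,u\rangle=\int_Tg'F\,ds$. Fubini's theorem applies here because the function with derivative $|g'|$ also defines an element of $\N\subset L^2$. Maximizing $\int_T\big(2g'F-\frac12a(g')^2\big)ds$ over $g'\in L^2(a\,ds)$ gives $2\int_TF^2a^{-1}ds$. This proves Theorem \ref{T:limit}(i).

\subsection{Rate functions}

We have $I_{\delta C}\ge I_0$ \cite{RS1}. Indeed, the principal eigenvalue of $\Ls_\delta+f$ is the Rayleigh quotient of $\Ls_0+f$ at the corresponding eigenfunction. So it is at most the principal eigenvalue of $\Ls_0+f$, and the rate functions are the Legendre transforms of these eigenvalues.

If $\mu$ is invariant under the flow, the term containing $C$ drops out of \eqref{Eq:DV}, and $I_{\delta C}(\mu)=I_0(\mu)$ for all $\delta$. If it is not, choose $v$ with $\int C\cdot\nabla v\,d\mu<0$. Then \eqref{Eq:DV} shows that $I_{\delta C}(\mu_\delta)\to\infty$ whenever $\mu_\delta\to\mu$.

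By \cite{DV}, $I_0(\mu)=\En(u)$ if $\mu=u^2\bp$ with $0\le u\in H^1$, and $I_0(\mu)=\infty$ otherwise. Such a measure is invariant under the flow exactly when $u\in\N$. By Theorem \ref{T:tree} and the lower semicontinuity of $I_0$, we conclude that
\[
I_{\delta C}\le I_\infty\qquad\text{and}\qquad\liminf_{\delta\to\infty}I_{\delta C}(\mu_\delta)\ge I_\infty(\mu)\quad\text{whenever }\mu_\delta\to\mu .
\]
The set $\{\mu:\int f\,d\mu=\ell\}$ is compact, so both assertions of Theorem \ref{T:limit}(ii) follow.

\subsection{Semigroup and spectral gap}

Assume the tree case, and write $R=R_\delta(\tau)$ and $Q=Q_0(\tau)$. Both semigroups fix the constants and have norm at most $e^{-\gamma_0t}$ on $L^2_0$. Let $f,g$ be unit vectors in $L^2_0$. By Plancherel's theorem and the bound on $Q$, the integrals over $\tau\in\R$ of $\|Rf\|^2$, $\|R^*g\|^2$ and $\|Q\|^2$ are each at most $\pi/\gamma_0$. Fourier inversion gives
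\[
\frac{t^2}{2}\big\langle(e^{t\Ls_\delta}-\bar P_t)f,g\big\rangle=\frac1{2\pi}\int_\R e^{i\tau t}\big\langle(R^3-Q^3)f,g\big\rangle\,d\tau .
\]
We have $R^3-Q^3=R(R-Q)R+(R-Q)QR+Q^2(R-Q)$. The Cauchy--Schwarz inequality therefore yields
\[
\|e^{t\Ls_\delta}-\bar P_t\|\le\frac{3\eta_\delta}{\gamma_0t^2},
\]
which tends to zero by Lemma \ref{L:resolvent}.

For the gap, let $\gamma_\lambda$ be the minimum of $\En$ over the unit vectors of $\N_\lambda$, with $\gamma_\lambda=\infty$ if $\N_\lambda=\{0\}$. We claim that
\begin{equation}\label{Eq:gap}
\lim_{\delta\to\infty}\gamma(\delta)=\inf_\lambda\gamma_\lambda ;
\end{equation}
for $U=0$ this is the main result of \cite{FHPS}.

If $\gamma_\lambda<\infty$, then $1/\gamma_\lambda$ is an isolated eigenvalue of $Q_\lambda(0)$. By Lemma \ref{L:resolvent}, $\Ls_\delta$ has an eigenvalue $i\delta\lambda-\gamma_\lambda+o(1)$. This gives the upper bound.

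Conversely, suppose that $\Ls_{\delta_n}v_n=(i\omega_n-\gamma(\delta_n))v_n$, with $\|v_n\|=1$ and $\gamma(\delta_n)=\En(v_n)$ bounded. Apply the proof of Lemma \ref{L:resolvent} with $f_n=\gamma(\delta_n)v_n$. A subsequence converges weakly in $H^1$ to a unit vector of some $\N_\lambda$, and lower semicontinuity gives the lower bound.

Combining \eqref{Eq:gap} with Theorems \ref{T:tree} and \ref{T:eigen} completes the proof of Theorem \ref{T:limit}. Corollary \ref{C:criterion} follows, since $\N$ contains a nonconstant function exactly when $\bp(B)>0$, and the torus case requires $b_1(E)\ge1$. \qed

\section{Examples}\label{S:examples}

The first example shows that the theorems cannot hold for all drifts. The others use known results to show that each kind of limit occurs. None of them is needed for the proofs.

\begin{example}
On $\mathbb T^3$ take $U=0$ and $C=(1,0,0)$. The ergodic components are circles, so there are no barriers. Yet every $H^1$ function of $(x_2,x_3)$ is a first integral, and its variance does not depend on $\delta$. The slow motion is two-dimensional.
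\end{example}

\begin{example}
On the sphere $S^2$, every drift has the form $C=e^{2U}\nabla^\perp H$. If $H$ is a Morse function, the barriers are the periodic orbits. The tree is the Reeb graph of $H$, parametrized by enclosed mass, and
\[
a(s)=\int|\nabla H|\,dP_{A_s}\int|\nabla H|^{-1}dP_{A_s}.
\]
This is the diffusion of \cite{FW}. On $\mathbb T^2$, an ergodic component of positive area becomes an atom of $m$, as in \cite{DK1}.
\end{example}

\begin{example}
Let $d\ge3$, and let $E$ and $U$ be arbitrary. Embed a shell $\mathbb T^{d-1}\times(0,1)$ in a coordinate ball, with coordinates $(\phi,y)$ in which $\bp$ has constant density. Consider a drift equal to $\omega(y)\cdot\partial_\phi$ on the shell, where $\omega,\omega',\dots,\omega^{(d-2)}$ are linearly independent. Each torus bounds a region, so every field in $\X^\infty$ has zero flux through it.

By the KAM theorem for volume-preserving systems \cite{BHS,Xia,Yoccoz}, every nearby drift in $\X^\infty$ has a set of positive volume filled by smooth quasi-periodic tori of codimension one. These are barriers. So the tree is nontrivial with positive probability for every Gaussian law with full support. Nesting several shells produces any prescribed finite pattern of branching inside $T$.
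\end{example}

\begin{example}
If the flow is ergodic, then $T$ is a point. This covers the open set of smooth volume-preserving Anosov flows. On $\mathbb T^d$ with $U=0$, consider a smooth drift with a Diophantine mean and a sufficiently small oscillating part. By KAM theory it is smoothly conjugate to a linear flow \cite{BHS}. So the torus case also occurs with positive probability for suitable random drifts.
\end{example}

\section{Conclusions}

For a typical drift we have identified the limit of strong irreversibility in every dimension and for every smooth target on a compact manifold. The variance survives only because of ergodic hypersurfaces that cut the state space in two. These form a tree, and the limiting variance and rate function are those of a one-dimensional diffusion on it. The same is true of the spectral gap, unless the flow has a Sobolev torus factor.

Three questions are left open. We give no rate of convergence in $\delta$. We prove that the barriers are rectifiable and ergodic, but not that they are smooth quasi-periodic tori. Finally, the drifts $S\nabla U$ with a constant antisymmetric matrix $S$ form a finite-dimensional family. Lemma \ref{L:line} applies to it, but the density assumption of Definition \ref{D:typical} does not.

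\end{document}
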